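\documentclass[a4paper, 12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title{Rainbow Connection Number and \\ Almost Dominating Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The {\em rainbow connection number} $rc(G)$ is the least number of colours in an edge colouring of $G$ under which any two vertices are joined by a path with no repeated colour. We prove that there is an absolute constant $c$ such that every graph on $n$ vertices with minimum degree at least $n/2 + c$ has $rc(G) \leq 2$. This determines, up to an additive constant, the threshold asked for by Caro, Lev, Roditty, Tuza and Yuster \cite{caro}, whose bound of $n/2 + \log_2 n$ dates from 2008. It also settles a problem stated by Bar\'at, Boyadzhiyska and Freschi \cite{barat}.

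The same proof shows that as soon as the minimum degree exceeds $n/2$, two colours suffice to rainbow connect all but a bounded number of pairs of vertices. For odd $n$ this degree condition is best possible: at minimum degree $(n-1)/2$, every colouring with two colours may fail on $\Omega(\sqrt{n})$ pairs, and deciding whether $rc(G) = 2$ is NP-complete.
\end{abstract}

\noindent {\bf Keywords:} rainbow connectivity, rainbow colouring, minimum degree, Dirac graph, dominating pair, probabilistic method.

\section{Introduction}

A path in an edge coloured graph is a {\em rainbow path} if its edges have distinct colours. Two vertices joined by such a path are {\em rainbow connected}, and the colouring is a {\em rainbow colouring} if this holds for every two vertices. The {\em rainbow connection number} $rc(G)$ of a connected graph $G$, introduced in \cite{chartrand}, is the least number of colours in a rainbow colouring. It is never less than the diameter, and one colour suffices only for complete graphs. The case of two colours is already difficult: deciding whether $rc(G) = 2$ is NP-complete \cite{chakraborty}.

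Caro et al.\ \cite{caro} raised two problems about graphs of order $n$ and minimum degree $\delta$. The first was to find the best general upper bound on $rc(G)$. Krivelevich and Yuster \cite{krivelevich} proved the bound $20n/\delta$. Chandran, Das, Rajendraprasad and Varma \cite{chandran} then used connected two-step dominating sets to prove $3n/(\delta+1) + 3$, which exceeds the largest possible diameter by only a constant. The second problem \cite[Problem 4.3]{caro} concerns a range in which no colour can be spared: which minimum degree forces $rc(G) \leq 2$? Diameter at most $2$ is forced by $\delta \geq (n-1)/2$, and it has been asked repeatedly whether Dirac's condition $\delta \geq n/2$ forces $rc(G) \leq 2$. See \cite{barat} for the history of this question.

A uniformly random colouring shows that $\delta \geq n/2 + \log_2 n$ suffices \cite{caro}, and a version for degree sums appears in \cite{dong}. For large $n$, the condition $\delta \geq (n-1)/2$ gives $rc(G) \leq 3$ \cite{chakraborty}. Recently Bar\'at, Boyadzhiyska and Freschi \cite{barat} answered the question for graphs which are very close to a complete bipartite graph or to two disjoint cliques. They also showed that when $\delta \geq (n-1)/2$, two colours can rainbow connect all but $o(n^2)$ pairs. They point out that it was not known whether $\delta \geq n/2 + c$ forces $rc(G) \leq 2$ for any constant $c$.

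We prove that it does (Corollary \ref{cor:constant} in Section \ref{sec:results}), and that under the condition $\delta > n/2$ the number of pairs left unconnected can be made $O(1)$ (Corollary \ref{cor:almost}). We do not settle whether $c$ can be taken to be $0$.

Domination is again the useful notion. When $\delta \geq n/2$, two non-adjacent vertices with few common neighbours dominate all but a few vertices. We use this fact twice. It gives a bipartition of the graph which separates nearly all such pairs, with an error that does not depend on $n$ (Theorem \ref{thm:partition}). It also limits the ways in which the colours wanted by different pairs can clash, which lets us treat the pairs that were not separated (Theorem \ref{thm:main}). Theorem \ref{thm:hard} shows how different things are just below $n/2$.

\subsection{Preliminaries}
\label{sec:prelims}

Graphs are finite, simple and undirected, and $n$ denotes the order of $G$. From now on a {\em pair} means a set of two distinct non-adjacent vertices. Table \ref{tab:notation} lists our notation.

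\begin{table}[ht]
\begin{center}
\caption{Notation. Here $v$ is a vertex and $p = \{u,v\}$ is a pair.}
\label{tab:notation}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
& \\
\hline
$\delta(G)$ & Minimum degree of $G$ \\
$N(v)$, $N[v]$ & Open and closed neighbourhoods of $v$ \\
$C(p)$ & $N(u) \cap N(v)$, the common neighbours of $p$ \\
$t(p)$ & $|C(p)|$, the {\em codegree} of $p$ \\
$Z(p)$ & $V(G) \setminus (N[u] \cup N[v])$, the vertices not dominated by $p$ \\
$S(p)$ & $C(p) \cup Z(p)$ \\
\hline
\end{tabular}
\end{center}
\end{table}

The {\em paths of} $p = \{u,v\}$ are the $t(p)$ edge disjoint paths $(u,w,v)$ with $w \in C(p)$. Under a colouring with two colours, $p$ is rainbow connected exactly when one of its paths gets both colours. Counting $N(u) \cup N(v)$ gives
\begin{equation}
\label{eq:degree}
t(p) - |Z(p)| = \deg(u) + \deg(v) - n + 2.
\end{equation}
Moreover, for every vertex $z$, including $u$ and $v$,
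\begin{equation}
\label{eq:one}
z \notin S(p) \iff |N[z] \cap p| = 1.
\end{equation}

\begin{defn}[Almost dominating pair]
A pair $p$ is {\em almost dominating} if $t(p) \geq 3$ and $|Z(p)| \leq t(p)$. In that case $|S(p)| \leq 2t(p)$.
\end{defn}

We need two standard facts from probability (see \cite{alon}). By {\em Chernoff's bound}, a sum of independent indicator variables with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. {\em Harris's inequality} \cite{harris} concerns a random subset of a finite set, whose elements are included independently. It says that two decreasing events $\mathcal{E}$, $\mathcal{F}$ satisfy $\Pr(\mathcal{E} \cap \mathcal{F}) \geq \Pr(\mathcal{E})\Pr(\mathcal{F})$. Equivalently, conditioning on a decreasing event cannot raise the probability of an increasing event.

\section{Our Results}
\label{sec:results}

Theorem \ref{thm:main} is the main result, and Theorem \ref{thm:partition} supplies the structure on which its proof rests. Both hold for arbitrary graphs. The minimum degree enters only in the corollaries.

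\begin{defn}
Given a partition $V(G) = A \cup B$, a pair is {\em inner} if both its vertices are in the same part, and {\em crossing} otherwise.
\end{defn}

\begin{thm}
\label{thm:partition}
For every $\gamma > 1$ there is a constant $K$ with the following property. Every graph $G$ has a partition $V(G) = A \cup B$ and a function $D : V(G) \to \{1, 2, \ldots\}$ such that
\begin{enumerate}[$(i)$]
\item for every integer $h \geq 1$, at most $Kh^{\gamma}$ vertices $v$ have $D(v) \leq h$,
\item $|D(u) - D(v)| \leq t(p)$ for every almost dominating pair $p = \{u,v\}$,
\item $D(u), D(v) \leq t(p)$ for every inner almost dominating pair $p = \{u,v\}$.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:partition}. We call $D(v)$ the {\em depth} of $v$.

\begin{rem}
By $(i)$ and $(iii)$, at most $K^2h^{2\gamma}$ inner almost dominating pairs have codegree at most $h$. This holds for all $h$ at once, however large $n$ is. The observation that pairs of small codegree in a Dirac graph form a nearly bipartite graph is due to \cite{barat}. Our proof adapts the familiar technique of growing balls (see \cite{leighton}), with the radii chosen so that no factor of $\log n$ is lost.
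\end{rem}

\begin{thm}
\label{thm:main}
There is an absolute constant $c \geq 1$ such that the edges of every graph can be coloured with two colours so that
\begin{enumerate}[$(i)$]
\item all but at most $c$ almost dominating pairs are rainbow connected, and
\item every almost dominating pair of codegree at least $c$ is rainbow connected.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:main}.

\begin{rem}
Colour the edges between $A$ and $B$ red and all other edges blue. Then every path of a crossing pair is rainbow, and no path of an inner pair is. We change a sparse random set of edges to help the inner pairs. This outline was used in \cite{barat}, for degree sums at least $n+3$, under the extra hypothesis that some partition gives every inner pair a codegree of at least a suitable power of $n$. Without that hypothesis some edges have to be changed with a probability that does not tend to zero, and one edge may be used by linearly many crossing pairs of bounded codegree. A union bound over pairs is then not available, and most of our proof goes into replacing it.
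\end{rem}

\begin{cor}
\label{cor:constant}
Every graph $G$ of order $n$ with $\delta(G) \geq n/2 + c$ has
$$ rc(G) \leq 2. $$
The same holds if $\deg(u) + \deg(v) \geq n + c$ for every pair $\{u,v\}$.
\end{cor}
\begin{proof}
By (\ref{eq:degree}), every pair $p$ has $t(p) \geq |Z(p)| + c + 2$. So Theorem \ref{thm:main}$(ii)$ applies to all pairs. Adjacent vertices are rainbow connected by their edge.
\end{proof}

\begin{cor}
\label{cor:almost}
Every graph $G$ of order $n$ with $\delta(G) > n/2$ has an edge colouring with two colours in which all but at most $c$ pairs are rainbow connected. The same holds if $\deg(u) + \deg(v) > n$ for every pair $\{u,v\}$.
\end{cor}
\begin{proof}
By (\ref{eq:degree}), every pair $p$ has $t(p) \geq |Z(p)| + 3$. Apply Theorem \ref{thm:main}$(i)$.
\end{proof}

For even $n$, two cliques of order $n/2$ joined by an edge show that minimum degree $n/2 - 1$ does not force diameter $2$. For $n = 4k+1$, the $k$-th power of the $n$-cycle has minimum degree $(n-1)/2$ and needs three colours \cite{barat}. Our last result shows that much more can go wrong at that degree.

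\begin{thm}
\label{thm:hard}
$(i)$ For every odd $n \geq 153$ there is a graph of order $n$ and minimum degree $(n-1)/2$ in which every edge colouring with two colours leaves at least $\lfloor \sqrt{(n-3)/150} \rfloor$ pairs without a rainbow path. $(ii)$ It is NP-complete to decide whether a graph $G$ of order $n$ and minimum degree $(n-1)/2$ has $rc(G) = 2$.
\end{thm}

We prove this in Section \ref{sec:hard}.

\begin{rem}
Hence the minimum degree which forces $rc(G) \leq 2$ is $n/2 + O(1)$. For odd $n$, the minimum degree which forces a bounded number of failing pairs is exactly $(n+1)/2$. Two things separate these results from a complete answer for $\delta \geq n/2$. One is the bounded set of exceptions in Theorem \ref{thm:main}$(i)$. The other, which arises only for even $n$, is that pairs of codegree $2$ are not covered. The constant $c$ given by the proof is very large, and we have not tried to reduce it.
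\end{rem}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:partition}}
\label{sec:partition}

{\em Statement.}
For every $\gamma > 1$ there is a $K$ such that every graph has a bipartition and a depth function for which $(i)$ at most $Kh^\gamma$ vertices have depth at most $h$, $(ii)$ the two depths in an almost dominating pair $p$ differ by at most $t(p)$, and $(iii)$ both are at most $t(p)$ if $p$ is inner.

\begin{proof}
Let $F$ be the graph on $V(G)$ whose edges are the almost dominating pairs, and give the edge $p$ the length $t(p)$.

Consider a closed walk in $F$ with an odd number of edges, and any vertex $z$ of $G$. The walk cannot alternate between $N[z]$ and its complement all the way round. By (\ref{eq:one}), $z \in S(p)$ for some edge $p$ of the walk. Since $|S(p)| \leq 2t(p)$, we conclude that
\begin{equation}
\label{eq:odd}
\text{a closed walk in $F$ with an odd number of edges has length at least $n/2$.}
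\end{equation}

Choose $\epsilon \in (0,1)$ with $(1+\epsilon)/(1-\epsilon) = \gamma$, and put
$$ K_1 = \frac{64}{1 - 2^{-\epsilon}}, \qquad \theta(h) = K_1 h^{1+\epsilon} n^{\epsilon - 1}. $$
We divide $V(G)$ into balls $Y_1, Y_2, \ldots$ as follows. Let $V_i$ be the set of vertices not in $Y_1 \cup \cdots \cup Y_{i-1}$, and stop if it is empty. Otherwise pick $o_i \in V_i$, and let $d_i(v)$ be the distance, possibly infinite, from $o_i$ to $v$ in $F[V_i]$. For an integer $x$ let
$$ g_i(x) = |\{ v \in V_i : d_i(v) \leq x \}|^{\epsilon}. $$
This function is non-decreasing and takes values in $[0, n^\epsilon]$. For a fixed $h \geq 1$, each increment $g_i(x) - g_i(x-1)$ contributes to $g_i(R+h) - g_i(R-h)$ for $2h$ integers $R$. Therefore
$$ \sum_{R = 0}^{\lceil n/8 \rceil - 1} \ \sum_{h \in \{1,2,4,\ldots\}} \frac{g_i(R+h) - g_i(R-h)}{h^{1+\epsilon}} \ \leq \sum_{h \in \{1,2,4,\ldots\}} \frac{2n^\epsilon}{h^{\epsilon}} \ = \ \frac{2n^\epsilon}{1 - 2^{-\epsilon}}. $$
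So for some integer $R_i$ with $0 \leq R_i < n/8$, the inner sum is at most $K_1 n^{\epsilon-1}/4$. Rounding an arbitrary $h$ up to a power of two, we get
\begin{equation}
\label{eq:radius}
g_i(R_i + h) - g_i(R_i - h) \leq \theta(h) \quad \text{for all integers } h \geq 1.
\end{equation}
Let $Y_i = \{v \in V_i : d_i(v) \leq R_i\}$. For each $v \in Y_i$ fix a shortest path from $o_i$ to $v$ in $F[V_i]$. Put $v$ in $A$ if this path has an even number of edges, and in $B$ otherwise. Finally let
$$ X_{i,h} = \{ v \in V_i : R_i - h < d_i(v) \leq R_i + h \}, $$
and let $D(v)$ be the least integer $h \geq 1$ such that either $h \geq n/4$ or $v \in X_{i,h}$ for some $i$.

To prove $(iii)$, let $p = \{u,v\}$ be an edge of $F$. Suppose first that $u$ and $v$ are in different balls, say $u \in Y_i$ and $v \in V_{i+1}$. Then $d_i(u) \leq R_i < d_i(v) \leq d_i(u) + t(p)$. So both vertices lie in $X_{i,t(p)}$ and have depth at most $t(p)$, whether or not $p$ is inner. Suppose next that $p$ is inner and lies within one ball $Y_i$. Together with the two fixed paths from $o_i$, it forms a closed walk with an odd number of edges. By (\ref{eq:odd}), $t(p) \geq n/2 - 2R_i > n/4$, and again both depths are at most $t(p)$.

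To prove $(ii)$, it is enough by symmetry to show that $D(v) \leq h + t(p)$, where $h = D(u)$. This is clear if $h \geq n/4$, so let $u \in X_{i,h}$. If $v \in V_i$, then $|d_i(u) - d_i(v)| \leq t(p)$ and hence $v \in X_{i,h+t(p)}$. If $v \notin V_i$, then $u$ and $v$ are in different balls, and we have just seen that $D(v) \leq t(p)$.

It remains to prove $(i)$. If $\theta(h) > 1$, then $n < K_1^{1/(1-\epsilon)} h^\gamma$ and there is nothing to show. Let $\theta(h) \leq 1$. Then $h < n/4$, so every vertex of depth at most $h$ lies in some $X_{i,h}$. Since $g_i(R_i) = |Y_i|^\epsilon \geq 1$, (\ref{eq:radius}) gives $g_i(R_i + h) \leq 2|Y_i|^\epsilon$. By the mean value theorem,
\begin{align*}
|X_{i,h}| &= g_i(R_i+h)^{1/\epsilon} - g_i(R_i-h)^{1/\epsilon} \\
&\leq \frac{\theta(h)}{\epsilon} \big( 2|Y_i|^\epsilon \big)^{1/\epsilon - 1} = K_2 h^{1+\epsilon} \Big( \frac{|Y_i|}{n} \Big)^{1-\epsilon},
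\end{align*}
where $K_2$ depends only on $\epsilon$. As $|X_{i,h}|$ is a non-negative {\em integer},
$$ |X_{i,h}| \leq |X_{i,h}|^{1/(1-\epsilon)} \leq K_2^{1/(1-\epsilon)} h^\gamma \, \frac{|Y_i|}{n}. $$
The balls are disjoint, so summing over $i$ proves $(i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\begin{lem}
\label{lem:transfer}
Let $p = \{w,x\}$ and $q$ be pairs with $q \cap S(p) = \emptyset$. If $w \in S(q)$, then $x \in S(q)$.
\end{lem}
\begin{proof}
By (\ref{eq:one}), each vertex of $q$ lies in exactly one of $N[w]$ and $N[x]$. Hence $|N[w] \cap q| + |N[x] \cap q| = 2$. If the first term is not $1$, then neither is the second.
\end{proof}

\noindent {\em Statement.}
There is an absolute constant $c$ such that every graph has an edge colouring with two colours in which at most $c$ almost dominating pairs fail to be rainbow connected, and each of these has codegree less than $c$.

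\begin{proof}
Throughout this proof all pairs are almost dominating. Take $A$, $B$ and $D$ from Theorem \ref{thm:partition} with $\gamma = 1.1$. Let $t_0$ be a sufficiently large absolute constant. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend neither on $G$ nor on $t_0$.

By parts $(i)$ and $(iii)$ of Theorem \ref{thm:partition},
\begin{equation}
\label{eq:inner}
\text{there are $O(h^{2.2})$ inner pairs of codegree at most $h$.}
\end{equation}
Call an inner pair a {\em target} if its codegree is at least $t_0$. We will rainbow connect all targets and all crossing pairs. This suffices, because only $O(t_0^{2.2})$ pairs remain and each has codegree less than $t_0$.

Colour the edges between $A$ and $B$ red and the others blue. We will then {\em flip} some edges, that is, give them the other colour. A target becomes rainbow connected if one of its paths has exactly one flipped edge. A crossing pair stays rainbow connected if one of its paths has no flipped edge. Call a crossing pair {\em small} if its codegree is at most $20$, and {\em large} otherwise. The edges to be flipped are chosen in four stages.

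\medskip
\noindent {\bf Stage 1: a few targets for each vertex.}
For each vertex $w$, go through the targets $p$ with $w \in C(p)$ in non-decreasing order of codegree. Select $p$ if it is disjoint from the targets already selected for $w$, and stop as soon as $100$ have been selected. Let $U_w \subseteq N(w)$ be the union of the selected targets, so that $|U_w| \leq 200$. If $100$ targets were selected, let $\tau(w)$ be the codegree of the last one. Otherwise let $\tau(w) = \infty$. By the greedy choice,
\begin{equation}
\label{eq:greedy}
\text{a target $p$ with $w \in C(p)$ and $p \cap U_w = \emptyset$ has $t(p) \geq \tau(w)$.}
\end{equation}
Put $T(w) = \min\{\tau(w), D(w)\}$, and let $s(w)$ be the number of small pairs containing $w$.

\begin{claim}
\label{cl:few}
If $\{v,x\}$ is a small pair, then $s(v) = O(T(v)^{1.1})$ and $s(v) = O(T(x)^{1.1})$.
\end{claim}

It is enough to show that, for any vertex $w$, only $O(T(w)^{1.1})$ vertices $y$ can be reached from $w$ in at most two steps along small pairs. If $T(w) = D(w)$, then $D(y) \leq T(w) + 40$ by Theorem \ref{thm:partition}$(ii)$, and Theorem \ref{thm:partition}$(i)$ gives the bound. Let $T(w) = \tau(w)$. The sets $S(p)$ of the small pairs used to reach $y$ have at most $80$ vertices in all. So one of the $100$ disjoint targets $q$ selected for $w$ avoids them. Since $w \in S(q)$, at most two applications of Lemma \ref{lem:transfer} give $y \in S(q)$. Each selected target has $|S(q)| \leq 2\tau(w)$, so there are at most $200\,\tau(w)$ choices for $y$. This proves Claim \ref{cl:few}.

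\medskip
\noindent {\bf Stage 2: offering edges to the targets.}
Each vertex $w$ chooses a {\em mode} from $U_w \cup \{*\}$, uniformly and independently. For a target $p$ with $w \in C(p)$, the vertex $w$ {\em offers} at most one edge to $p$, by the following rule.
\begin{itemize}
\item If the mode of $w$ is a vertex $u \in p$, then $w$ offers $wu$.
\item If the mode of $w$ is $*$ and $p \cap U_w = \emptyset$, then $w$ offers one of its two edges to $p$, chosen arbitrarily.
\item Otherwise $w$ offers nothing.
\end{itemize}
Each $w \in C(p)$ makes an offer to $p$ with probability at least $1/201$, and different vertices offer different edges to $p$. By Chernoff's bound, $p$ is offered fewer than $t(p)/500$ edges with probability $e^{-\Omega(t(p))}$. By (\ref{eq:inner}), these probabilities add up to less than $1$ when $t_0$ is large. Fix modes for which every target $p$ is offered at least $t(p)/500$ edges.

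If the mode of $w$ is a vertex $u$, call $e_w = wu$ the {\em special edge} of $w$. A vertex with mode $*$ has no special edge, and any mention of $e_w$ for such a vertex is to be ignored. The {\em level} $\ell(e)$ of an edge is the least codegree of a target to which it is offered, or $\infty$ if there is none. Its {\em rate} is $\rho(e) = \ell(e)^{-0.9}$, which is $0$ when $\ell(e) = \infty$. Note that $\rho(e) \leq t_0^{-0.9} \leq 1/2$.

\begin{claim}
\label{cl:level}
$(a)$ Every edge at $w$ other than $e_w$ has level at least $T(w)$. $(b)$ There are $O(h^{3.2})$ edges of level at most $h$, and $O(h^{3.2})$ vertices $w$ with $T(w) \leq h$. $(c)$ The rates of any $s$ distinct edges add up to $O(s^{0.72})$.
\end{claim}

Let an edge $wy \neq e_w$ be offered to a target $p$. If $w$ offers it, then $w$ has mode $*$, and $t(p) \geq \tau(w)$ by (\ref{eq:greedy}). If $y$ offers it, then $w \in p$, and $t(p) \geq D(w)$ by Theorem \ref{thm:partition}$(iii)$. This proves $(a)$. By (\ref{eq:inner}), there are $O(h^{3.2})$ ways to choose a target of codegree at most $h$ and one of its common neighbours. This bounds the number of edges of level at most $h$ and the number of vertices with $\tau(w) \leq h$. With Theorem \ref{thm:partition}$(i)$ we get $(b)$. It follows that the $j$-th largest rate is $O(j^{-0.9/3.2}) = O(j^{-0.28})$, which gives $(c)$. This proves Claim \ref{cl:level}.

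\medskip
\noindent {\bf Stage 3: protecting the small pairs.}
Every small pair has at least three paths. Fix three of them. A {\em conflict} of the pair is a set of three edges, one from each fixed path. Thus the pair has $8$ conflicts, and it stays rainbow connected unless one of them is flipped entirely. The {\em load} of an edge $e$ is
$$ \lambda(e) = \sum_{\Gamma \ni e} \ \prod_{f \in \Gamma \setminus \{e\}} \rho(f), $$
where $\Gamma$ runs over the conflicts of all small pairs. Call $e$ {\em safe} if $\lambda(e) \leq 1/8$.

\begin{claim}
\label{cl:safe}
Every target $p$ is offered at least $t(p)/1000$ safe edges.
\end{claim}

If $e$ lies in a conflict of a small pair, then that pair contains an end of $e$. For an end $v$ of $e$, consider the terms of $\lambda(e)$ which come from small pairs containing $v$. Let $\lambda''_v(e)$ be the sum of those with $e_v \in \Gamma \setminus \{e\}$, and $\lambda'_v(e)$ the sum of the others. Then
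$$ \lambda(e) \leq \sum_{v \in e} \big( \lambda'_v(e) + \lambda''_v(e) \big). $$

Fix $v$ with $s = s(v) \geq 1$; otherwise both sums vanish. Let $\{v,x\}$ be a small pair. By Claims \ref{cl:few} and \ref{cl:level}$(a)$, every edge of its paths other than $e_v$ and $e_x$ has rate $O(s^{-0.9/1.1}) = O(s^{-0.81})$. Let $\pi(x)$ be the largest rate of an edge of its paths other than $e_v$. An edge is special for at most two vertices, so Claim \ref{cl:level}$(c)$ gives
\begin{equation}
\label{eq:pi}
\sum_x \pi(x) \leq \sum_x \rho(e_x) + s \cdot O(s^{-0.81}) = O(s^{0.72}),
\end{equation}
where $x$ runs over the $s$ vertices which form a small pair with $v$.

In a term of $\lambda'_v(e)$ coming from $\{v,x\}$, neither edge of $\Gamma \setminus \{e\}$ is $e_v$, and at least one of them is not $e_x$. The rate of that edge is both $O(s^{-0.81})$ and at most $t_0^{-0.9}$. Hence it is
$$ O\big( (s^{-0.81})^{8/9} \, (t_0^{-0.9})^{1/9} \big) = O(s^{-0.72} \, t_0^{-0.1}). $$
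The other edge has rate at most $\pi(x)$. So (\ref{eq:pi}) gives $\lambda'_v(e) = O(t_0^{-0.1})$, and for large $t_0$,
\begin{equation}
\label{eq:first}
\lambda'_v(e) \leq 1/32 \quad \text{for every edge $e$ at $v$.}
\end{equation}
A term of $\lambda''_v(e)$ coming from $\{v,x\}$ is at most $\pi(x)$. Over all edges $e$ at $v$, this pair gives at most $16$ such terms. By (\ref{eq:pi}) and Claim \ref{cl:few},
\begin{equation}
\label{eq:second}
\sum_{e \ni v} \lambda''_v(e) = O(s^{0.72}) = O(T(v)^{0.8}).
\end{equation}

Now let $w$ offer the edge $e = wu$ to the target $p$, where $u \in p$. Either $e = e_w$ or $w$ has no special edge. In both cases $\lambda''_w(e) = 0$. So by (\ref{eq:first}), $e$ is safe unless $\lambda''_u(e) > 1/16$. Both vertices $u$ of $p$ have $T(u) \leq D(u) \leq t(p)$. By (\ref{eq:second}), only $O(t(p)^{0.8})$ of the edges offered to $p$ are therefore unsafe. Since $t(p) \geq t_0$, this is at most $t(p)/1000$, which proves Claim \ref{cl:safe}.

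\medskip
\noindent {\bf Stage 4: flipping.}
Flip each safe edge $e$ independently with probability $\rho(e)$, and flip no other edge. Let $\mathcal{E}$ be the event that no conflict is flipped entirely. It is decreasing, and it has positive probability since it holds when nothing is flipped. On $\mathcal{E}$, every small pair is rainbow connected. We show that, conditioned on $\mathcal{E}$, each of the three remaining kinds of pairs contains a failure with probability less than $1/3$.

\medskip
{\em Targets.} Let $E_p$ be the set of edges on the paths of a target $p$, and let $\mu$ be the sum of the rates of the safe edges in $E_p$. An edge offered to $p$ has rate at least $t(p)^{-0.9}$, so $\mu \geq t(p)^{0.1}/1000$ by Claim \ref{cl:safe}. Let $\mathcal{B}$ be the event that no path of $p$ has exactly one flipped edge. If two edges are flipped with probabilities $a, b \leq 1/2$, then exactly one of them is flipped with probability $a + b - 2ab \geq (a+b)/2$. Hence $\Pr(\mathcal{B}) \leq e^{-\mu/2}$.

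We account for the conditioning by a standard computation, as in \cite{boppana}. Write $\mathcal{E} = \mathcal{E}_1 \cap \mathcal{E}_2$, where $\mathcal{E}_1$ concerns the conflicts which meet $E_p$ and $\mathcal{E}_2$ concerns the others. For a conflict $\Gamma$, let $P_\Gamma \leq 1/8$ be the probability that it is flipped entirely. This is $0$ if $\Gamma$ has an unsafe edge, and so
$$ \sum_{\Gamma \cap E_p \neq \emptyset} P_\Gamma \ \leq \sum_{e \in E_p \text{ safe}} \rho(e) \lambda(e) \ \leq \ \mu/8. $$
By Harris's inequality and the bound $1 - P_\Gamma \geq e^{-2P_\Gamma}$, we get $\Pr(\mathcal{E}_1) \geq e^{-\mu/4}$. The events $\mathcal{B}$ and $\mathcal{E}_2$ depend on disjoint sets of edges. Using Harris's inequality once more,
$$ \Pr(\mathcal{B} \mid \mathcal{E}) \leq \frac{\Pr(\mathcal{B}) \Pr(\mathcal{E}_2)}{\Pr(\mathcal{E}_1) \Pr(\mathcal{E}_2)} \leq e^{-\mu/4} \leq \exp\big( - t(p)^{0.1}/4000 \big). $$
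By (\ref{eq:inner}), the sum over all targets is at most $\sum_{h \geq t_0} O(h^{2.2}) \exp(-h^{0.1}/4000)$, which is less than $1/3$ for large $t_0$.

The bad events used below are all increasing. By Harris's inequality it is enough to bound their probabilities without the conditioning.

\medskip
{\em Large pairs $p$ with a vertex of depth at most $t(p)$.} By Theorem \ref{thm:partition}$(ii)$, both vertices have depth at most $2t(p)$. So there are $O(h^{2.2})$ such pairs of codegree $h$. The probability that all $h$ paths of such a pair contain a flipped edge is at most $(2t_0^{-0.9})^h$. The sum $\sum_{h \geq 1} O(h^{2.2}) (2t_0^{-0.9})^h$ is less than $1/3$ for large $t_0$.

\medskip
{\em Large pairs $p$ with both depths greater than $t(p)$.} Call these pairs {\em deep}. Write each of them as $p = \{w,x\}$ with $T(w) \leq T(x)$, breaking ties arbitrarily, and call $w$ its {\em first} vertex. Choose a set $Q(p) \subseteq C(p)$ of $21$ vertices, taking $Q(p) \subseteq U_w$ whenever $x$ has at least $21$ neighbours in $U_w$.

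Fix $w$ with $T(w) \leq h$. We show that the deep pairs with first vertex $w$ give only $O(h^{1.1})$ different sets $Q(p)$. If $D(w) \leq h$, then $D(x) \leq D(w) + t(p) \leq 2h$, so there are only $O(h^{1.1})$ such pairs. Otherwise $\tau(w) \leq h$. There are $O(1)$ subsets of $U_w$. If $Q(p)$ is not one of them, then $x$ has no neighbour in one of the $100$ targets $q$ selected for $w$. Also $x \notin q$, because $q \subseteq N(w)$. Thus $x \in Z(q)$, which leaves at most $100h$ choices for $x$.

For a deep pair $p$ and $v \in p$, call the set of edges from $v$ to $Q(p)$, with $e_v$ removed, a {\em fan}. The level of a fan is the least level of its edges. Different pairs may give the same fan, and we count it only once. If the fan has level at most $h$, then $T(v) \leq h$ by Claim \ref{cl:level}$(a)$, and so the first vertex $w$ of $p$ also has $T(w) \leq h$. The fan is determined by $v$ and $Q(p)$. Choosing $v$, then $w$, and then $Q(p)$, we see from Claim \ref{cl:level}$(b)$ that the number of fans of level at most $h$ is
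$$ O(h^{3.2} \cdot h^{3.2} \cdot h^{1.1}) = O(h^{7.5}). $$

A fan of infinite level has no flipped edge. A fan of level $h$ has ten or more flipped edges with probability at most $2^{21} h^{-9}$. So the probability that this happens for some fan is at most $\sum_{h \geq t_0} O(h^{-1.5})$, which is less than $1/3$ for large $t_0$. Suppose that it happens for no fan. The edges between a deep pair $p$ and $Q(p)$ are covered by two fans and at most two special edges, so at most $9 + 9 + 2 = 20$ of them are flipped. Hence one of the $21$ paths through $Q(p)$ has no flipped edge.

\medskip
With positive conditional probability, therefore, all targets and all crossing pairs are rainbow connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}
\label{sec:hard}

{\em Statement.}
$(i)$ For every odd $n \geq 153$, some graph of order $n$ and minimum degree $(n-1)/2$ has at least $\lfloor \sqrt{(n-3)/150} \rfloor$ failing pairs in every edge colouring with two colours. $(ii)$ Deciding whether $rc(G) = 2$ is NP-complete for graphs of minimum degree $(n-1)/2$.

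\begin{proof}
Let $H$ be a graph on a set $U$ of $h \geq 2$ vertices, and let $m \geq 3h^2$ be an integer. We construct a graph $G$ whose vertex set is the disjoint union of $U$, $W$, $Y$ and $\{a_1, a_2\}$, where $|W| = m + 1 - h$ and $|Y| = m$. Thus $n = 2m+3$.

Split $W$ into sets $W_1$ and $W_2$, each of size at least $h$. Inside $Y$, choose the following, all disjoint from one another: for each $u \in U$, two vertices $x^1_u, x^2_u$ and a set $P_u$ of $h$ vertices; and for each non-edge $uv$ of $H$, a vertex $y_{uv}$. There is room for these since $2h + h^2 + \binom{h}{2} \leq m$. Let $X_i = \{x^i_u : u \in U\}$. The edges of $G$ are as follows.
\begin{itemize}
\item The sets $W$, $Y$ and $\{a_1, a_2\}$ are cliques.
\item For $i = 1,2$, the vertex $a_i$ is joined to all of $W_i$ and all of $Y \setminus X_i$.
\item Each $u \in U$ is joined to all of $W \cup P_u \cup \{x^1_u, x^2_u\}$, and to $y_{uv}$ for every non-edge $uv$ of $H$.
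\end{itemize}
The vertices of $W \cup X_1 \cup X_2$ have degree exactly $m+1$. The other vertices of $Y$ have degree at least $(m-1) + 2$, a vertex of $U$ has degree at least $|W| + h$, and $a_i$ has degree $|W_i| + (m-h) + 1$. Hence $\delta(G) = m + 1 = (n-1)/2$.

Two features of $G$ drive the argument. First, $u$ is the only common neighbour of $x^i_u$ and a vertex of $W_i$. So if $x^i_u$ is rainbow connected to all of $W_i$ using two colours, then all edges from $u$ to $W_i$ have the same colour, say $\phi_i(u)$. Second, if $uv$ is an edge of $H$, then $u$ and $v$ are non-adjacent in $G$ and their set of common neighbours is $W$. When $\phi_1$ and $\phi_2$ are defined at both, $u$ and $v$ are therefore rainbow connected exactly when
$$ (\phi_1(u), \phi_2(u)) \neq (\phi_1(v), \phi_2(v)). $$
In particular, if $rc(G) = 2$, then $H$ has a proper vertex colouring with four colours.

For $(i)$, let $k = \lfloor \sqrt{(n-3)/150} \rfloor$, let $H$ consist of $k$ disjoint copies of $K_5$, and take $m = (n-3)/2 \geq 3(5k)^2$. Since $K_5$ is not $4$-colourable, each copy gives a failing pair. This pair either lies in the copy, or consists of a vertex of $W_i$ and a vertex $x^i_u$ with $u$ in the copy. Different copies give different pairs.

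For $(ii)$, we show conversely that a proper colouring $(\phi_1, \phi_2) : U \to \{\text{red}, \text{blue}\}^2$ of $H$ gives a rainbow colouring of $G$. Give the edges from $u$ to $W_i$ the colour $\phi_i(u)$, and give $ux^i_u$ the other colour. Colour the following edges red: $a_1a_2$, all edges from $a_i$ to $W_i$, one edge from each $u$ to $P_u$, and one of the two edges from each $y_{uv}$ to $U$. Colour all remaining edges blue. The table lists every kind of pair in $G$, with the middle vertex of a rainbow path.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Pair & Middle vertex \\
\hline
$u, v \in U$ with $uv \in E(H)$ & any vertex of a $W_i$ with $\phi_i(u) \neq \phi_i(v)$ \\
$u, v \in U$ with $uv \notin E(H)$ & $y_{uv}$ \\
$u \in U$ and a non-neighbour in $Y \cup \{a_1, a_2\}$ & the red neighbour of $u$ in $P_u$ \\
$w \in W_i$ and $x^i_u$ & $u$ \\
$w \in W_i$ and a vertex of $Y \setminus X_i$ & $a_i$ \\
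$w \in W_i$ and $a_{3-i}$ & any vertex of $W_{3-i}$ \\
$a_i$ and a vertex of $X_i$ & $a_{3-i}$ \\
\hline
\end{tabular}
\end{center}
Thus $rc(G) = 2$ if and only if $H$ is $4$-colourable. With $m = 3h^2$ this is a polynomial reduction from $4$-colourability, which is NP-complete \cite{garey}. A colouring with two colours can be checked in polynomial time, so the problem is also in NP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{barat}
J.~Bar\'at, S.~Boyadzhiyska and A.~Freschi.
\newblock Rainbow connecting $2$-colorings of super-Dirac graphs.
\newblock arXiv:2609.11437, 2026.

\bibitem{boppana}
R.~Boppana and J.~Spencer.
\newblock A useful elementary correlation inequality.
\newblock {\em J. Combin. Theory Ser. A}, 50:305--307, 1989.

\bibitem{caro}
Y.~Caro, A.~Lev, Y.~Roditty, Z.~Tuza and R.~Yuster.
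\newblock On rainbow connection.
\newblock {\em Electron. J. Combin.}, 15:R57, 2008.

\bibitem{chakraborty}
S.~Chakraborty, E.~Fischer, A.~Matsliah and R.~Yuster.
\newblock Hardness and algorithms for rainbow connection.
\newblock {\em J. Comb. Optim.}, 21:330--347, 2011.

\bibitem{chandran}
L.~S. Chandran, A.~Das, D.~Rajendraprasad and N.~M. Varma.
\newblock Rainbow connection number and connected dominating sets.
\newblock {\em J. Graph Theory}, 71:206--218, 2012. arXiv:1010.2296.

\bibitem{chartrand}
G.~Chartrand, G.~L. Johns, K.~A. McKeon and P.~Zhang.
\newblock Rainbow connection in graphs.
\newblock {\em Math. Bohem.}, 133:85--98, 2008.

\bibitem{dong}
J.~Dong and X.~Li.
\newblock Note on rainbow connection number of dense graphs.
\newblock arXiv:1110.1268, 2011.

\bibitem{garey}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability}.
\newblock Freeman, 1979.

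\bibitem{harris}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{krivelevich}
M.~Krivelevich and R.~Yuster.
\newblock The rainbow connection of a graph is (at most) reciprocal to its minimum degree.
\newblock {\em J. Graph Theory}, 63:185--191, 2010.

\bibitem{leighton}
T.~Leighton and S.~Rao.
\newblock Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
\newblock {\em J. ACM}, 46:787--832, 1999.

\end{thebibliography}
\end{document}
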